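\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Polarization and Holonomy in\\
Manifolds with Complex Vector Cross Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of the theorem of Lee and Leung
that a closed K\"{a}hler manifold with a complex vector cross product is
Calabi-Yau or hyperk\"{a}hler. First we show by polarization that an $r$-fold
product on $V$ is an isometry from $\Lambda^{r}V$ into $V^{\ast}$, which
leaves only two values for $r$.

Second we differentiate this isometry once and find that the product is
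parallel. The proof uses neither algebraic geometry nor curvature, and it
applies to noncompact manifolds as well.
\end{abstract}

\tableofcontents

\section{Introduction}

Brown and Gray \cite{BG} classified the \textit{vector cross products}
(abbrev. VCP) on Euclidean spaces. There are two infinite families, and two
exceptional products with symmetry groups $G_{2}$ and $Spin(7)$. Lee and Leung
\cite{LL} introduced a Hermitian version, the \textit{complex vector cross
product} (abbrev. $\mathbb{C}$-VCP), and discovered that it has no exceptional
cases. We give a new proof of their classification theorem, which is Theorem 1
in the arXiv version of \cite{LL}. (Their results on knot spaces, published
separately in \cite{LL2}, are not treated here.) They assume that the manifold
is closed, but we will not need this.

\begin{theorem}
\label{Main}Suppose $(M,g,J)$ is a connected K\"{a}hler manifold of complex
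dimension $n$ with an $r$-fold $\mathbb{C}$-VCP $\phi$. Then $\phi$ is
parallel, and either

(i) $r=n-1$ and $(M,g)$ is Calabi-Yau, or

(ii) $r=1$, $n=2m$ and $(M,g)$ is hyperk\"{a}hler.
\end{theorem}

The theorem has a linear part, which determines $r$, and a geometric part,
which restricts the holonomy. For the linear part, Lee and Leung reduce to
$r=2$, put a contraction of $\phi$ into normal form, and reach a contradiction
by evaluating $\phi$ on specially chosen vectors. For the geometric part, they
show in each case that the metric is Ricci flat and then use the Bochner
theorem on closed manifolds.

The closest work to ours is the short proof of the linear part by Yu
\cite{Yu}. He considers the contraction map
\[
F:\Lambda^{r}V\rightarrow V^{\ast},\qquad F\xi=\iota_{\xi}\phi,
\]
and notes that $\mathbb{P}(\ker F)$ misses the Grassmannian in its Pl\"{u}cker
embedding. The dimension theorem for intersections of projective varieties
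then gives $r(n-r)<n$. He does not treat the geometric part.

We use the same map, and our observation is that $F$ \textit{is an isometry on
the whole of} $\Lambda^{r}V$. In particular it has no kernel at all. Both
parts of the theorem follow from this in a few lines.
\[
\begin{tabular}{|l||l|l|}\hline
& Linear part & Geometric part\\\hline\hline
Lee-Leung & Reduction to $r=2$, normal form & Ricci flatness, Bochner\\\hline
Yu & Projective dimension theorem & N/A\\\hline
This paper & Polarization & Leibniz rule\\\hline
\end{tabular}
\]

Both of our tools are classical. Polarization of Hermitian identities
underlies Calabi's rigidity theorem \cite{Ca} and the theory of Hermitian sums
of squares (see \cite{DA}). The multilinear version used below is familiar as
the fact that an operator on a complex tensor product is determined by its
expectation values on product vectors. The test vectors in \cite{LL}, which
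have coefficients $1$ and $-\sqrt{-1}$, can be viewed as a special instance of
it. Our differentiation is the usual argument for the uniqueness of the Chern
connection (see \cite[Section 4.2]{Hu}).

\section{Complex Vector Cross Product}

In this section we recall the definition and the two basic examples, and then
we prove the linear part of theorem \ref{Main}.

\subsection{Definition and Examples}

Hermitian inner products are taken to be linear in the first variable. Duals
and exterior powers carry the induced inner products, so that
$|e_{1}\wedge\cdots\wedge e_{r}|=1$ for orthonormal $e_{i}$'s.

\begin{definition}
Let $V$ be a Hermitian vector space of complex dimension $n$ and let
$1\leq r\leq n-1$. A form $\phi\in\Lambda^{r+1}V^{\ast}$ is an $r$-fold
\textbf{complex vector cross product} if
\[
|\iota_{e_{1}\wedge\cdots\wedge e_{r}}\phi|=1
\]
whenever $e_{1},...,e_{r}\in V$ are orthonormal. An $r$-fold $\mathbb{C}$-VCP
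on a Hermitian manifold $M$ is a holomorphic $(r+1)$-form which has this
property on every $T_{x}^{1,0}M$.
\end{definition}

In \cite{LL} the constant is $2^{(r+1)/2}$ instead of $1$. This amounts to
multiplying $\phi$ by a constant, which does not affect the theorem.

\bigskip

\textbf{Example}: \textit{Calabi-Yau manifolds} ($r=n-1$). Take
$\phi=dz^{1}\wedge\cdots\wedge dz^{n}$ on $V=\mathbb{C}^{n}$. For any unitary
basis $e_{1},...,e_{n}$, the covector
\[
\iota_{e_{1}\wedge\cdots\wedge e_{n-1}}\phi
=\det(e_{1},...,e_{n})\,e_{n}^{\ast}
\]
has unit length. As in \cite{LL}, a K\"{a}hler manifold is called Calabi-Yau
if its holonomy group is contained in $SU(n)$, the stabilizer of $\phi$ in
$U(n)$.

\bigskip

\textbf{Example}: \textit{Hyperk\"{a}hler manifolds} ($r=1$). Take
$\phi=\sum_{j=1}^{m}dz^{2j-1}\wedge dz^{2j}$ on $V=\mathbb{C}^{2m}$. Then
\[
\iota_{u}\phi=\sum_{j=1}^{m}\left(u^{2j-1}dz^{2j}-u^{2j}dz^{2j-1}\right)
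\]
has length $|u|$. A Riemannian manifold is called hyperk\"{a}hler if its
holonomy group is contained in $Sp(m)$, the stabilizer of $\phi$ in $U(2m)$.
Equivalently, it carries parallel orthogonal complex structures $I$, $J$, $K$
with $K=IJ=-JI$.

\bigskip

In both examples, parallel transport extends the linear form to a parallel,
hence holomorphic, form on the manifold. So both classes in theorem
\ref{Main} do carry a $\mathbb{C}$-VCP.

\subsection{Classification of Linear Complex Vector Cross Products}

Recall that a sesquilinear form $b$ on a complex vector space is zero as soon
as $b(u,u)=0$ for all $u$. Indeed, expanding $b(u+tv,u+tv)=0$ gives
$\bar{t}\,b(u,v)+t\,b(v,u)=0$, and we take $t=1$ and $t=\sqrt{-1}$. No
symmetry of $b$ is required.

\begin{lemma}
\label{Polar}(\textbf{Polarization}) Suppose $\phi$ is an $r$-fold
$\mathbb{C}$-VCP on $V$, and put $F\xi=\iota_{\xi}\phi$. Then
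\begin{equation}
\langle F\xi,F\eta\rangle=\langle\xi,\eta\rangle
\quad\text{for all }\xi,\eta\in\Lambda^{r}V. \label{Isometry}
\end{equation}
\end{lemma}

\begin{proof}
Let $H(\xi,\eta)=\langle F\xi,F\eta\rangle-\langle\xi,\eta\rangle$. We show by
induction on $k=0,...,r$ that
\[
H(u_{1}\wedge\cdots\wedge u_{r},\,v_{1}\wedge\cdots\wedge v_{r})=0
\quad\text{whenever }u_{j}=v_{j}\text{ for all }j>k.
\]
For $k=0$ this is the definition of a $\mathbb{C}$-VCP, because
$u_{1}\wedge\cdots\wedge u_{r}$ is a scalar multiple of a wedge of orthonormal
vectors. For $k\geq1$, fix all the vectors except $u_{k}$ and $v_{k}$. The
left side is then a sesquilinear form in $(u_{k},v_{k})$. By the case $k-1$ it
vanishes when $u_{k}=v_{k}$, so it vanishes identically. The case $k=r$ gives
$H=0$, since decomposable elements span $\Lambda^{r}V$.
\end{proof}

\begin{proposition}
\label{Linear}Suppose $\phi$ is an $r$-fold $\mathbb{C}$-VCP on $V$ and
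$n=\dim_{\mathbb{C}}V$. Then $r=1$ or $r=n-1$, and
$F:\Lambda^{r}V\rightarrow V^{\ast}$ is a unitary isomorphism.
\end{proposition}

\begin{proof}
By lemma \ref{Polar} the map $F$ is injective, so $\binom{n}{r}\leq n$. If
$2\leq r\leq n-2$, then $n\geq4$ and $\binom{n}{r}\geq\binom{n}{2}>n$. Hence
$r=1$ or $r=n-1$. In both cases $\binom{n}{r}=n$, so $F$ is onto.
\end{proof}

\section{Holonomy of Manifolds with $\mathbb{C}$-VCP}

In this section $(M,g,J)$ is a connected K\"{a}hler manifold with an $r$-fold
$\mathbb{C}$-VCP $\phi$. We use only the basic properties of its Levi-Civita
connection $\nabla$ (see \cite[Appendix 4.A]{Hu}): it preserves $g$ and $J$,
and $\nabla_{\bar{Z}}\psi=0$ for every holomorphic form $\psi$ and every
vector $Z$ of type $(1,0)$.

\begin{proposition}
\label{Parallel}The form $\phi$ is parallel.
\end{proposition}

\begin{proof}
Let $\xi$ and $\eta$ be local sections of $\Lambda^{r}T^{1,0}M$. We
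differentiate (\ref{Isometry}) along a vector $Z$ of type $(1,0)$, using
$\nabla(F\xi)=\iota_{\xi}\nabla\phi+F\nabla\xi$. The terms containing
$\nabla\xi$ or $\nabla\eta$ cancel by (\ref{Isometry}), and what remains is
\[
\langle\iota_{\xi}\nabla_{Z}\phi,F\eta\rangle
+\langle F\xi,\iota_{\eta}\nabla_{\bar{Z}}\phi\rangle=0.
\]
Since $\phi$ is holomorphic, $\nabla_{\bar{Z}}\phi=0$. Since $F$ is onto by
proposition \ref{Linear}, we obtain $\iota_{\xi}\nabla_{Z}\phi=0$ for every
$\xi$. Thus $\nabla_{Z}\phi=0$ as well.
\end{proof}

\bigskip

\begin{proof}[Proof of theorem \ref{Main}]
By propositions \ref{Linear} and \ref{Parallel}, $\phi$ is parallel and $r$
equals $n-1$ or $1$.

(i) If $r=n-1$, then the holonomy group fixes a nonzero $(n,0)$-form. So it is
contained in $U(n)\cap SL(n,\mathbb{C})=SU(n)$.

(ii) If $r=1$, we identify $TM$ with $T^{1,0}M$ by
$X\mapsto(X-\sqrt{-1}JX)/\sqrt{2}$, so that $J$ becomes multiplication by
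$\sqrt{-1}$ and $g=\operatorname{Re}\langle\cdot,\cdot\rangle$. Define $I$ by
\[
\phi(u,v)=\langle v,Iu\rangle.
\]
Then $I$ is parallel and conjugate linear, that is $IJ=-JI$. Equation
(\ref{Isometry}) says that $\langle Iu,Iv\rangle=\langle v,u\rangle$. Hence
$I$ is orthogonal and
\[
\langle v,I^{2}u\rangle=\phi(Iu,v)=-\phi(v,Iu)
=-\langle Iu,Iv\rangle=-\langle v,u\rangle,
\]
so $I^{2}=-id$. Therefore $I$, $J$ and $K=IJ$ form a hyperk\"{a}hler structure
on $(M,g)$. The tangent spaces are quaternionic vector spaces, so $n$ is even.
\end{proof}

\section{Concluding Remarks}

The proof shows where the real and complex theories part ways. A real bilinear
form which vanishes on the diagonal need only be skew symmetric, so the
induction in lemma \ref{Polar} breaks down over $\mathbb{R}$. The real
products for which the conclusion of the lemma fails are exactly the two
exceptional ones, $\Lambda^{2}\mathbb{R}^{7}\rightarrow\mathbb{R}^{7}$ and
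$\Lambda^{3}\mathbb{R}^{8}\rightarrow\mathbb{R}^{8}$.

Yu's argument needs only that $F$ kills no nonzero decomposable element, so it
restricts $r$ for a wider class of forms. We have used the exact length
condition in the definition of a $\mathbb{C}$-VCP. This is what removes the
algebraic geometry, and it also supplies the identity which makes $\phi$
parallel.

Finally, the properties of $\nabla$ used above hold for the Chern connection
of any Hermitian manifold. The same proof therefore shows that a
$\mathbb{C}$-VCP on a connected Hermitian manifold is parallel for the Chern
connection, whose holonomy group then lies in $SU(n)$ if $r=n-1$ and in
$Sp(m)$ if $r=1$. The K\"{a}hler condition serves only to identify this
connection with the Levi-Civita connection.

\end{document}
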